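\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\KNR}{\mathcal C_{\mathrm{KNR}}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dep}{dep}

\title{A de Finetti Boundary for Dependence Learnability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether two stationary ergodic processes are independent can be learned from one long record, provided they share no nontrivial Koopman eigenvalue. We determine when the \emph{strength} of their dependence can be learned as well. A lower semicontinuous measure of dependence that obeys data processing and tensorization is consistently estimable on this class if and only if it satisfies one identity on exchangeable sequences. In that case a single estimator converges almost surely and is a lower confidence bound simultaneously at all sample sizes, with no mixing assumption. Consequently, membership in the hypercontractivity ribbon of two entire processes is learnable, while their maximal correlation is not, even for binary weakly mixing data. When shared eigenvalues are allowed, we prove an Ornstein--Weiss theorem for pairs: learnable isomorphism invariants can separate a finite-valued aperiodic pair from the independent pairs exactly when its mutual information rate is positive.
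\end{abstract}

\section{Introduction}

Once two signals are known to be dependent, the next question is how strongly. Following R\'enyi \cite{Renyi}, one asks for a number that vanishes exactly under independence, is unchanged when either signal is invertibly recoded, and reduces to the absolute correlation for Gaussian variables. For time series, the two objects being compared are entire paths, and often only one record of them exists. Can any such number be learned from that record? If so, which ones, and what separates them from the rest?

Much is known about the yes-or-no question. Independence is not consistently testable over all stationary ergodic pairs \cite{Ryabko17,YaoInd}, although shift tests control false positives \cite{Harris,YuanShou}. Yao and Zhou \cite{YZ} recently traced the difficulty to shared Koopman eigenvalues. They construct a weakly consistent test on the class of pairs that share none, and show that one shared irrational frequency rules out consistency. They close by asking about other learning targets, and whether the higher Host--Kra--Ziegler factors \cite{HK,Ziegler} constrain those targets.

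Much less is known about numerical targets. Hypercontractivity coefficients have been estimated from i.i.d.\ samples \cite{Kim}, and sums of mixing coefficients from one ergodic path \cite{KL}. A measure of dependence between entire paths, however, is an isomorphism invariant of the pair, and such invariants are rarely learnable. For one aperiodic process, Ornstein and Weiss \cite{OW} proved that only functions of entropy are; see also Gutman and Hochman \cite{GH}. Entropy does yield the mutual information rate. That rate vanishes for every zero-entropy pair, even when the two processes are identical.

We study all lower semicontinuous measures with the two standard properties of maximal correlation, namely data processing and tensorization. Our results are as follows.
\begin{itemize}
\item On pairs without shared eigenvalues, such a measure is learnable \emph{if and only if} it satisfies a de Finetti identity. Weak learnability then implies almost sure learnability, an implication that fails for general hypotheses \cite{YaoWeak}. The positive theorem of \cite{YZ} follows by taking the indicator of dependence as the measure.
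\item Hypercontractivity satisfies the identity. This gives a learnable measure with all three properties listed above. Maximal correlation, R\'enyi's own candidate, violates the identity and cannot be learned.
\item When shared eigenvalues are admitted, \emph{no} learnable isomorphism invariant detects dependence of zero information rate. This statement needs none of our axioms.
\end{itemize}

Section~\ref{sec:pre} fixes definitions and Section~\ref{sec:main} states the results. Section~\ref{sec:pos} constructs the estimator, Section~\ref{sec:neg} proves the impossibility statements, and Section~\ref{sec:end} discusses what remains open. Supporting proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}

\paragraph{Estimation.} We observe $Z_{1:n}$ from a stationary process $Z_t=(X_t,Y_t)$, $t\in\mathbb Z$, with law $P$ and shift $T$. Each coordinate takes values in $[0,1]$, which covers all standard Borel observation spaces. A functional $J$ is \emph{learnable} on a class $\mathcal C$ if some measurable $\hat J_n(Z_{1:n})$ converges to $J(P)$ in probability under every $P\in\mathcal C$. We write $[N]=\{1,\dots,N\}$, $|\cdot|$ for the Euclidean norm, and $h$ for entropy rate.

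\paragraph{Dependence coefficients.} A \emph{dependence coefficient} assigns a number $D(R)\in[0,1]$ to each law $R$ on a product $A\times B$ of finite sets. It vanishes on product laws and satisfies:
\begin{itemize}
\item[(D1)] \emph{Data processing:} applying a Markov kernel to either coordinate does not increase $D$.
\item[(D2)] \emph{Tensorization:} $D(R\otimes R')=\max\{D(R),D(R')\}$, where $R\otimes R'$ is a law on $(A\times A')\times(B\times B')$.
\item[(D3)] \emph{Lower semicontinuity} in $R$, for fixed $A,B$.
\end{itemize}
For general random elements, $D(X;Y)$ is the supremum of $D$ over the laws of $(\xi(X),\eta(Y))$, with $\xi,\eta$ measurable and finite-valued. We write $D(P)$ when $X,Y$ are the two entire paths. Lemma~\ref{lem:ext} extends the axioms to this setting.

\paragraph{Examples.} The \emph{maximal correlation} $\rho$ is the supremum of $\operatorname{Corr}(f(X),g(Y))$, and is a dependence coefficient \cite{Wits}. The \emph{hypercontractivity ribbon} \cite{AG,BG} is the set of $(a,b)\in[0,1]^2$ such that
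\begin{equation}\label{eq:hc}
\E[f(X)^ag(Y)^b]\le(\E f(X))^a(\E g(Y))^b\qquad\text{for all }f,g>0.
\end{equation}
Let $D_{a,b}$ be the indicator that \eqref{eq:hc} fails, and put
\[
\theta(X;Y)=\min\bigl\{r\in[0,1]:\ \E[f(X)g(Y)]\le\|f\|_{1+r}\|g\|_{1+r}\text{ for all }f,g>0\bigr\}.
\]
These satisfy (D1) and (D2) by \cite[Theorem 1]{BG}, and (D3) because \eqref{eq:hc} is a closed condition. The coefficient $D_{1,1}$ is the indicator of dependence. The coefficient $\theta$ is zero exactly under independence, equals one if $X$ and $Y$ share a nonconstant function, and equals $|r|$ for a Gaussian pair with correlation $r$ \cite{Nelson}.

\paragraph{Ergodic theory.} As in \cite{YZ}, $\KNR$ denotes the \emph{Kronecker-nonresonant} class: the ergodic laws whose marginals share no eigenvalue other than $1$. Write $\mathcal K_X,\mathcal K_Y$ for the $\sigma$-fields generated by the marginal eigenfunctions. On $\KNR$, the field $\mathcal K_Y$ is independent of $X$, and symmetrically. Indeed, if $\chi(Y)$ is a nonconstant eigenfunction, then $\E[\chi\mid X]$ satisfies the same eigenvalue equation and must vanish.

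We use the maximal ergodic inequality $P(\sup_N N^{-1}\sum_{t\le N}g\circ T^t>c)\le\E g/c$ for $g\ge0$. In an ergodic system, a bounded $w$ orthogonal to all eigenfunctions has a nonatomic spectral measure and obeys the uniform Wiener--Wintner theorem \cite{Assani}:
\begin{equation}\label{eq:ww}
\sup_\omega\Bigl|\frac1N\sum_{t\le N}e^{2\pi it\omega}\,w\circ T^t\Bigr|\to0\quad\text{a.s.}
\end{equation}

\paragraph{Invariants of pairs.} Two pairs are \emph{isomorphic} if one becomes the other after invertible stationary codings of the two coordinates separately. An \emph{invariant} is a real functional that is constant on isomorphism classes. Every dependence coefficient is one.

\section{Main Results}\label{sec:main}

Let $\Pi$ be a random law on a finite product $A\times B$, with marginals $\Pi^A,\Pi^B$. Given $\Pi$, draw $(U_i,V_i)_{i\ge1}$ i.i.d.\ from $\Pi$, and write $U,V$ for the two sequences. We say that $D$ satisfies the \emph{de Finetti identity} if
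\begin{equation}\label{eq:df}
D(U;V)=\esssup D(\Pi)\quad\text{whenever the random vectors $\Pi^A$ and $\Pi^B$ are independent.}
\end{equation}
Let $\mathcal C_0\subset\KNR$ consist of those laws that are factors of the product of a finite cyclic rotation and a mixing system.

\begin{theorem}[Exact criterion for learnability]\label{thm:main}
For a dependence coefficient $D$, the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is learnable on $\KNR$.
\item[(ii)] $D$ is learnable on $\mathcal C_0$.
\item[(iii)] $D$ satisfies the de Finetti identity.
\item[(iv)] For each $\alpha_0\in(0,1)$ there are deterministic estimators $\hat D_n$ such that
\begin{itemize}
\item $P(\hat D_n\le D(P)\text{ for all }n)\ge1-\alpha_0$ for every stationary $P$;
\item $\hat D_n\le D(P)$ for all large $n$, almost surely, for every ergodic $P$;
\item $\hat D_n\to D(P)$ almost surely for every $P\in\KNR$.
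\end{itemize}
\end{enumerate}
\end{theorem}

The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate. Section~\ref{sec:pos} proves (iii)$\Rightarrow$(iv), and Section~\ref{sec:nec} proves (ii)$\Rightarrow$(iii). Under (iv), for every $r$, the test $\mathbf 1\{\hat D_n>r\}$ of $D\le r$ against $D>r$ has level $\alpha_0$ and almost surely errs only finitely often on $\KNR$. No gap between the hypotheses is needed.

\begin{corollary}[Hypercontractivity and maximal correlation]\label{cor}\leavevmode
\begin{enumerate}
\item[(a)] Statement (iv) holds for $\theta$ and for every $D_{a,b}$.
\item[(b)] Maximal correlation is not learnable on $\KNR$. For $0<w<1/2$, no test is weakly consistent for $\rho\le w$ against $\rho\ge1-w$, even among jointly weakly mixing pairs of binary processes.
\end{enumerate}
\end{corollary}

The coefficient $\theta$ carries information that entropy does not. Take independent centered Gaussian processes $X,X'$ with the same continuous singular spectral measure, and put $Y=rX+\sqrt{1-r^2}X'$. The pair $(X,Y)$ is weakly mixing, has zero entropy, and has $\theta=|r|$. For a \emph{single} weakly mixing zero-entropy process, every learnable invariant is constant \cite{OW}.

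Shared eigenvalues remove this information. For $\Theta$ uniform on $\mathbb R/\mathbb Z$, call $C_t=\mathbf 1_{[0,1/2)}(\Theta+t\alpha)$ the \emph{$\alpha$-clock}. Let $P^\alpha$ be the law of $((X,C),(Y,C))$, where $C$ is independent of $(X,Y)\sim P$. Call $\alpha$ \emph{free} for $P$ if $e^{2\pi ik\alpha}$ is not an eigenvalue of $P$ for any integer $k\ne0$. All but countably many $\alpha$ are free.

\begin{theorem}[Rigidity under shared eigenvalues]\label{thm:ow}
Consider finite-valued ergodic pairs with aperiodic coordinates, and let $J$ be any invariant.
\begin{enumerate}
\item[(a)] If $\alpha$ is free for $P$ and $J$ is learnable on the class of laws isomorphic to $P$ or to $P^\alpha$, then $J(P)=J(P^\alpha)$.
\item[(b)] Let $\mathcal C$ be the class of all such pairs, or of all totally ergodic ones. If $J$ is learnable on $\mathcal C$, then on the laws in $\mathcal C$ with $h(X,Y)=h(X)+h(Y)$ it is a function of $(h(X),h(Y))$ alone.
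\end{enumerate}
\end{theorem}

Entropy rates are learnable. By (b), therefore, some learnable invariant separates a law from all independent laws exactly when its information rate $h(X)+h(Y)-h(X,Y)$ is positive. In (a), take $P$ to be two independent coin sequences. A shared uniform variable simulates every finite joint law, so $D(P)=0$ and $D(P^\alpha)=\sup D$. Thus one prescribed irrational frequency makes every nonzero coefficient unlearnable, extending the non-testability conclusion of \cite[Theorem 3.2]{YZ}.

\section{Learning Under the de Finetti Identity}\label{sec:pos}

Assume \eqref{eq:df}. By Lemma~\ref{lem:split}, it is equivalent to the following two statements.
\begin{itemize}
\item[(F1)] $D(\Pi)\le D(U;V)$ almost surely, for every random law $\Pi$.
\item[(F2)] $D(\E\Pi)\le\esssup D(\Pi)$ whenever $\Pi^A$ and $\Pi^B$ are independent.
\end{itemize}
Inequalities of the second type were proved for $\rho$ and the ribbon by Beigi and Gohari \cite{BG}, in the language of no-signaling boxes.

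Fix $0\le r<\sup D$ and finite-valued features $\xi_t=\xi(T^tX)\in A$, $\eta_t=\eta(T^tY)\in B$. Let $\Delta(R)$ be the total variation distance from $R$ to the compact set of laws on $A\times B$ with $D\le r$. For a finite nonempty set $S$ of times, let $\Pi_S$ be the empirical law of $(\xi_t,\eta_t)_{t\in S}$.

A large value of $\Delta(\Pi_{[N]})$ is not evidence that $D(P)>r$. Two independent oscillators with nearly equal frequencies produce such values for arbitrarily long. We instead identify a structure that the record has at every scale when $D(P)\le r$, and reject when that structure is absent.

\paragraph{Three consequences of the identity.} The next lemmas involve no dynamics and are proved in Appendix~\ref{app:pos}. The first says that the empirical law is reliable on some dense set of times.

\begin{lemma}[Selection]\label{lem:sel}
For $\gamma>0$ there is $K\ge1$ with the following property. For any $N$ and any $A\times B$-valued variables with $D(\xi_{1:N};\eta_{1:N})\le r$, some deterministic $S\subseteq[N]$ satisfies $|S|\ge N/K$ and $\E\Delta(\Pi_S)\le\gamma$.
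\end{lemma}

The second is a stable form of (F2). Let $\dep(\Pi)$ be the supremum of $|\operatorname{Cov}(\phi(\Pi^A),\phi'(\Pi^B))|$ over $1$-Lipschitz functions $\phi:\mathbb R^A\to[0,1]$ and $\phi':\mathbb R^B\to[0,1]$.

\begin{lemma}[Averaging]\label{lem:avg}
For $\varepsilon>0$ there is $\delta(\varepsilon)>0$ such that $\E\Delta(\Pi)\le\delta(\varepsilon)$ and $\dep(\Pi)\le\delta(\varepsilon)$ together imply $\Delta(\E\Pi)\le\varepsilon$.
\end{lemma}

The third says that rare events of the two coordinates seldom coincide.

\begin{lemma}[Rare events]\label{lem:rare}
Let $\psi(p)$ be the supremum of $\mathbb P(E\cap F)$ over all pairs with $D(X;Y)\le r$ and all events $E\in\sigma(X)$, $F\in\sigma(Y)$ of probability at most $p$. Then $\psi(p)=o(p)$ as $p\to0$.
\end{lemma}

\paragraph{Explaining a record.} The set in Lemma~\ref{lem:sel} depends on the unknown law, so we search over all dense sets. Sliding $S$ along the record produces the sequences $u^S_\tau=\Pi^A_{S+\tau}$ and $v^S_\tau=\Pi^B_{S+\tau}$. Put $\|u\|_N^2=N^{-1}\sum_{\tau\in[N]}|u_\tau|^2$. A sequence is \emph{$L$-harmonic} if it is a finite sum $\sum_ka_ke^{2\pi i\omega_k\tau}$ whose complex vector coefficients satisfy $\sum_k|a_k|\le L$.

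Given $(\delta,K,L)$, the record is \emph{explained at scale $N$} if some nonempty $S\subseteq[N]$ with $|S|\ge(\max S)/K$ satisfies both of the following:
\begin{itemize}
\item[(E1)] $N^{-1}\sum_{\tau\in[N]}\Delta(\Pi_{S+\tau})\le\delta$;
\item[(E2)] at least one of $u^S,v^S$ is within $\delta$ of an $L$-harmonic sequence in $\|\cdot\|_N$.
\end{itemize}
This event depends only on $(\xi_t,\eta_t)_{t\le2N}$.

\paragraph{Dense sets as narrow filters.} Let $\kappa_S(\omega)=|S|^{-1}\sum_{t\in S}e^{2\pi it\omega}$, where $S\subseteq[N]$ and $|S|\ge N/K$. Partition $\mathbb R/\mathbb Z$ into arcs of length $\ell\le1/N$. If a measure $\nu$ gives each arc mass at most $c$, then
\begin{equation}\label{eq:sieve}
\int|\kappa_S|^2\,d\nu\le\frac{14cK}{N\ell}.
\end{equation}
This is Gallagher's large sieve argument \cite{Gallagher}. With $g=|\kappa_S|^2$, each arc $I$ has $\sup_Ig\le\ell^{-1}\int_Ig+\int_I|g'|$. Parseval and Cauchy--Schwarz give $\int g\le K/N$ and $\int|g'|\le4\pi K$. Summing over the arcs proves \eqref{eq:sieve}.

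\paragraph{Validity at all scales.} A union bound over scales would diverge. We use the spectral measure to sort the scales into boundedly many groups, each served by one set $S$.

\begin{proposition}\label{prop:valid}
For $\delta,\alpha_1>0$ there are $K,L\ge1$ such that, under every stationary $P$ with $D(P)\le r$, with probability at least $1-\alpha_1$ the record is explained at all scales $1,2,4,\dots$
\end{proposition}

\begin{proof}
It suffices to treat scales $2^l$ with $l\le l^*$, with constants independent of $l^*$. We use parameters $q,\gamma,\beta\in(0,1)$, chosen at the end. Take $K=K(\gamma)$ from Lemma~\ref{lem:sel}, and require $\beta$ to be a power of $1/2$ with $14K\beta\le q$.

Let $\sigma$ be the sum of the spectral measures of all the indicators $\mathbf 1\{\xi_0=a\}$ and $\mathbf 1\{\eta_0=b\}$. Its mass is $2$. At level $l$, call a half-open dyadic arc of length $\beta^22^{-l}$ \emph{heavy} if its $\sigma$-mass is at least $\beta^3$. The union $H_l$ of the heavy arcs decreases with $l$. Group the levels by the value of $\lfloor\sigma(H_l)/q\rfloor$. This gives at most $3/q$ intervals of levels.

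Fix one group, with first level $l$ and last level $l'$. Take $S\subseteq[2^l]$ from Lemma~\ref{lem:sel}. By the maximal inequality, (E1) holds for all $N$ outside an event of probability at most $\gamma/\delta$.

Write $u^S=\sum_Iu^I+z$, where $I$ runs over the heavy arcs at level $l'$ and $u^I$ is the spectral projection of $u^S$ onto $I$. All these processes are stationary functions of $X$. Since $|\kappa_S|\le1$, inequality \eqref{eq:sieve} gives
\[
\E|z_0|^2\le\sigma(H_l\setminus H_{l'})+\int_{H_l^c}|\kappa_S|^2\,d\sigma\le q+14K\beta\le2q.
\]
Hence $E=\{\sup_N\|z\|_N>\delta/2\}$ belongs to $\sigma(X)$ and has probability at most $8q/\delta^2$. Define $F\in\sigma(Y)$ from $v^S$ in the same way. Then $P(E\cap F)\le\psi(8q/\delta^2)$.

Pick $\omega_I\in I$ and put $p_\tau=\sum_Iu^I_0e^{2\pi i\omega_I\tau}$. We have
\[
\E|u^I_{\tau+1}-e^{2\pi i\omega_I}u^I_\tau|\le2\pi\beta^22^{-l'}\sigma(I)^{1/2},\qquad
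\sum_I\sigma(I)^{1/2}\le2\beta^{-3/2},
\]
the second because every $I$ is heavy. Telescoping in $\tau$ gives
\[
\E\max_{\tau\in[2^{l'}]}\Bigl|\sum_Iu^I_\tau-p_\tau\Bigr|\le4\pi\sqrt\beta,\qquad\text{and also}\qquad
\E\sum_I|u^I_0|\le2\beta^{-3/2}.
\]
Suppose this maximum is at most $\delta/2$, the coefficient sum is at most $L$, and $E$ does not occur. Then $u^S$ satisfies (E2) at every scale in the group. The same holds for $v^S$ and $F$. By Markov's inequality, the probability that some scale is unexplained is at most
\[
\frac3q\Bigl(\psi(8q/\delta^2)+\frac\gamma\delta+\frac{16\pi\sqrt\beta}\delta+\frac{4\beta^{-3/2}}L\Bigr).
\]
Choose $q$ using Lemma~\ref{lem:rare}, then $\gamma$, then $\beta$, and finally $L$, so that each term contributes at most $\alpha_1/4$. None of these choices depends on $P$ or $l^*$.
\end{proof}

\paragraph{Where nonresonance enters.} Without shared eigenvalues, an explanation forces the two marginals of $\Pi_{S+\tau}$ to be nearly independent as $\tau$ varies. Lemma~\ref{lem:avg} then applies.

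\begin{proposition}\label{prop:power}
Let $P$ be ergodic, let $R$ be the law of $(\xi_0,\eta_0)$, and fix $K,L\ge1$ and $\delta=\delta(\varepsilon)$.
\begin{enumerate}
\item[(a)] If $\Delta(R)=0$, then almost surely all large scales are explained.
\item[(b)] If $P\in\KNR$ and $\Delta(R)>\varepsilon$, then almost surely only finitely many scales are explained.
\end{enumerate}
\end{proposition}

\begin{proof}
Birkhoff's theorem gives
\begin{equation}\label{eq:unif}
\max_{t\in[N]}|\Pi_{[N]+t}-R|\to0\quad\text{a.s.}
\end{equation}
For (a), take $S=[N]$ and the constant harmonic sequence $R^A$.

For (b), fix a path satisfying the countably many almost sure limits used below, and suppose infinitely many scales are explained. Either one set $S$ is used infinitely often, or $\max S\to\infty$ along these scales.

\emph{One set is used infinitely often.} By (E1) and Birkhoff's theorem, $\E\Delta(\Pi_S)\le\delta$. By symmetry, assume that $\|v^S-p\|_N\le\delta$ for infinitely many $N$, with $L$-harmonic sequences $p$ depending on $N$. Put $w=v^S-\E[v^S\mid\mathcal K_Y]$. For the inner product of $\|\cdot\|_N$, we have $\langle w,v^S\rangle_N\to\E|w_0|^2$, while $\langle w,p\rangle_N\to0$ by \eqref{eq:ww}. Cauchy--Schwarz gives $(\E|w_0|^2)^{1/2}\le\delta$. Since $\mathcal K_Y$ is independent of $X$, it follows that $\dep(\Pi_S)\le\E|w_0|\le\delta$. But $\E\Pi_S=R$, so Lemma~\ref{lem:avg} gives $\Delta(R)\le\varepsilon$, a contradiction.

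\emph{The sets satisfy $\max S\to\infty$.} With the path fixed, regard $\Pi_{S+\tau}$ as a random law by taking $\tau$ uniform on $[N]$. Its mean is $|S|^{-1}\sum_{t\in S}\Pi_{[N]+t}$, which tends to $R$ by \eqref{eq:unif}. We show that $\dep(\Pi_{S+\tau})\to0$. Then (E1) and Lemma~\ref{lem:avg} again give a contradiction.

Fix a rational $c>0$. Decompose the indicator vector of $\xi_0$ as $g+z+w$. Here $w$ is bounded and orthogonal to $L^2(\mathcal K_X)$, $g$ is a real-valued finite combination of eigenfunctions $\chi=(\chi_1,\dots,\chi_d)$ of modulus one, and $\E|z|^2\le c^2$. Averaging over $S+\tau$ gives $u^S=g^S+z^S+w^S$. By Jensen's inequality and Birkhoff's theorem, $\limsup\|z^S\|_N^2\le2c^2$. By Parseval,
\[
\|w^S\|_N^2\le\int|\kappa_S|^2\,d\nu_N,\qquad
d\nu_N=\frac1N\Bigl|\sum_{t\le2N}e^{-2\pi it\omega}\,w\circ T^t\Bigr|^2d\omega.
\]
The Fourier coefficients of $\nu_N$ converge to those of twice the spectral measure of $w$, which is nonatomic. Hence the largest $\nu_N$-mass of an arc of length $1/\max S$ tends to zero. Applying \eqref{eq:sieve} with $\max S$ in place of $N$ gives $\|w^S\|_N\to0$.

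Finally, $g^S_\tau$ is a linear function of $\chi(T^\tau X)$, with norm bounded uniformly in $S$. The same decomposition applies to $v^S$, with eigenfunctions $\chi'$ of $Y$. The empirical law of $(\chi(T^\tau X),\chi'(T^\tau Y))_{\tau\in[N]}$ converges weakly to a product measure, by nonresonance. This convergence is uniform over test functions with bounded supremum and Lipschitz norms. Replacing $u^S,v^S$ by their eigenfunction parts therefore gives $\limsup\dep(\Pi_{S+\tau})\le2\sqrt2\,c$. Let $c\to0$.
\end{proof}

\paragraph{The estimator.} Let $\xi^{(k)}$ record the first $k$ binary digits of each of $X_0,\dots,X_k$, and define $\eta^{(k)}$ likewise. By stationarity and Lemma~\ref{lem:ext}, $D(P)=\sup_kD(\xi^{(k)};\eta^{(k)})$. Enumerate all triples $(k_j,r_j,\varepsilon_j)$ with rational $r_j\in[0,\sup D)$ and rational $\varepsilon_j>0$. For the $j$th triple, take $\delta_j$ from Lemma~\ref{lem:avg}, and take $K_j,L_j$ from Proposition~\ref{prop:valid} with $\alpha_1=2^{-j}\alpha_0$. Let $N$ be the largest power of two with $3N\le n$, and set
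\[
\hat D_n=\max\{r_j:\ j\le N,\ k_j\le N,\ \text{the record is unexplained at scale $N$ for triple $j$}\}.
\]
The value is zero if this set is empty or $n<3$.

The inequality $\hat D_n>D(P)$ requires an unexplained triple with $r_j>D(P)$. Such a triple is ever unexplained with probability at most $2^{-j}\alpha_0$, which proves the confidence bound. By Borel--Cantelli, only finitely many such triples are ever unexplained. Under ergodicity each is eventually explained, by Proposition~\ref{prop:power}(a), so eventually $\hat D_n\le D(P)$. If $P\in\KNR$ and $0\le r<D(P)$ is rational, some triple with $r_j=r$ has $\Delta(R)>\varepsilon_j$. Proposition~\ref{prop:power}(b) then gives $\hat D_n\ge r$ eventually. This proves (iii)$\Rightarrow$(iv).

\section{Impossibility Beyond the Boundary}\label{sec:neg}

\subsection{Coefficients that violate the identity}\label{sec:nec}

We prove (ii)$\Rightarrow$(iii). The method is diagonalization over widely separated time scales, as in \cite{OW,YaoWeak}, combined with the averaging over relative phases used in \cite{YZ}. A product of pair laws means that independent layers are stacked in each coordinate. Countably many finite-valued layers are encoded in $[0,1]$ by a fixed Borel injection.

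\begin{lemma}\label{lem:fool}
Let $r<r'$. Let $F_M\to F$ weakly, where these are stationary pair laws on fixed finite alphabets and each $F_M$ is mixing with $D(F_M)\le r$. Suppose every law $F_{M_1}\otimes\dots\otimes F_{M_{j-1}}\otimes F^{\otimes\infty}$ is a mixture of laws in $\mathcal C_0$ with $D\ge r'$. Then $D$ is not learnable on $\mathcal C_0$.
\end{lemma}

\begin{proof}
Suppose $\hat D_n$ is consistent. Given $M_1,\dots,M_{j-1}$, call the product in the statement $Q_j$. By dominated convergence, choose $n_j>n_{j-1}$ with $Q_j(\hat D_{n_j}\le(r+r')/2)\le2^{-j}$. Then choose $M_j$ so that $F_{M_j}$ and $F$ are within $2^{-j}$ in total variation on blocks of length $n_j$.

The law $P=\bigotimes_jF_{M_j}$ is mixing and has $D(P)\le r$. On blocks of length $n_j$ it is within $\sum_{i\ge j}2^{-i}$ of $Q_j$. Thus $P(\hat D_{n_j}>(r+r')/2)\to1$, contradicting consistency at $P$.
\end{proof}

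\paragraph{Hidden clocks force (F2).} Suppose $\Pi$ has independent marginals, $D(\Pi)\le r$ almost surely, and $D(\E\Pi)>r$. By Lemma~\ref{lem:disc} we may assume that $\Pi=\pi(c)$, with $c$ uniform on $\mathbb Z/p$ and $p=p_1p_2p_3$ a product of distinct primes. We may further assume that $\pi(c)^A$ depends only on $c\bmod p_1$, and $\pi(c)^B$ only on $c\bmod p_2$. Put $r'=D(\E\Pi)$.

Draw independent pairs $(U_{t,c},V_{t,c})\sim\pi(c)$ for all $t,c$. Independently, run two independent stationary chains $c_t,c'_t$ on $\mathbb Z/p$. Each advances by one with probability $1-1/M$ and is otherwise redrawn uniformly. Let $F_M$ be the law of $(U_{t,c_t},V_{t,c'_t})_t$. It is mixing, and $D(F_M)\le r$ by tensorization and data processing. Its limit $F$ uses two clocks that always advance, from independent uniform starting points.

In a product $Q_j$, condition on all differences between the clocks in the $F$-layers. One uniform phase in $\mathbb Z/p$ remains. The conditional law is a factor of the rotation on $\mathbb Z/p$ times a mixing system, so it is ergodic. Given the phase, the $X$-symbols of the $F$-layers are independent, with laws depending only on the phase plus $t$ modulo $p_1$. Hence the $X$-marginal is a factor of the rotation on $\mathbb Z/p_1$ times a mixing system, and its eigenvalues are $p_1$th roots of unity. Those of the $Y$-marginal are $p_2$th roots of unity. The conditional law therefore lies in $\mathcal C_0$.

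Almost surely the two clocks agree in some $F$-layer. That layer has one-time law $\E\Pi$, so the conditional law has $D\ge r'$. Lemma~\ref{lem:fool} now shows that (ii) implies (F2).

\paragraph{Regeneration forces (F1).} Assume (ii), and hence (F2). By Lemma~\ref{lem:split}, it remains to prove (F1) when $\Pi$ has constant marginals $\mu,\nu$. Put $r=D(U;V)$, and suppose $D(\Pi)\ge r'>r$ with positive probability. Let $F$ be the two-sided exchangeable law directed by $\Pi$. Define $F_M$ in the same way, except that $\Pi$ is redrawn with probability $1/M$ at each time. Then $F_M$ is mixing and $F_M\to F$.

Given the redrawing times, a block of length $n$ has a law that is a product of laws $\E\Pi^{\otimes l}$. It has $D\le r$ and marginals $\mu^{\otimes n},\nu^{\otimes n}$. Applying (F2) gives $D(F_M)\le r$. In $Q_j$, condition on the values of $\Pi$ in all $F$-layers. The resulting law is mixing, and almost surely has $D\ge r'$. Lemma~\ref{lem:fool} contradicts (ii). This completes the proof of Theorem~\ref{thm:main}.

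\subsection{Invariants under shared eigenvalues}

We now prove Theorem~\ref{thm:ow}. Gutman and Hochman \cite{GH} showed that learnable invariants of one process do not change under zero-entropy extensions. For pairs this is false on $\KNR$, as $\theta$ shows. The following version adds the requirement that the extension can be imitated by separate codings. Its proof, in Appendix~\ref{app:neg}, follows their strategy in Baire category form.

\begin{lemma}[Extension principle]\label{lem:gh}
Let $(X,Y)\sim P$ be finite-valued and ergodic, with aperiodic coordinates. Let $Q$ be a stationary law of a finite-valued pair $((X,U),(Y,V))$ such that:
\begin{enumerate}
\item[(1)] $Q$ is a weak limit of laws of $((X,U^k),(Y,V^k))$ on the same alphabets, with $U^k$ a stationary coding of $X$ and $V^k$ one of $Y$;
\item[(2)] $(X,U)$ and $(Y,V)$ are ergodic, $h(X,U)=h(X)$ and $h(Y,V)=h(Y)$;
\item[(3)] almost every ergodic component of $Q$ is isomorphic to one law $P^+$.
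\end{enumerate}
If an invariant $J$ is learnable on the finite-valued laws isomorphic to $P$ or $P^+$, then $J(P)=J(P^+)$.
\end{lemma}

\paragraph{Adding a common clock.} Take a Rokhlin tower for $X$ of height $k$ and residual measure at most $1/k$. Write $\mathbf 1_{[0,1/2)}(t\alpha)$ on level $t$. By equidistribution, the resulting codings $U^k$ converge in law to the $\alpha$-clock. Construct $V^k$ from $Y$ in the same way, and let $Q$ be a limit point of the joint laws.

Under $Q$, the processes $U,V$ are clocks, and they determine their phases $\Theta,\Theta'$. In almost every ergodic component, $(X,Y)\sim P$, both phases are uniform, and the invariant variable $\Theta'-\Theta$ is constant. For $m\ne0$, the function $\E[e^{2\pi im\Theta}\mid X,Y]$ satisfies the eigenvalue equation for $e^{2\pi im\alpha}$, so it vanishes. Thus $\Theta$ is independent of $(X,Y)$. Translating the second phase by a constant shows that the component is isomorphic to $P^\alpha$. Condition (2) holds because $\alpha$ is free and clocks have zero entropy. Lemma~\ref{lem:gh} proves part (a).

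\paragraph{Reduction to independent coin sequences.} Let $P\in\mathcal C$ have $h(X,Y)=h(X)+h(Y)$. We use three classical facts \cite{Glasner}. By Sinai's theorem, an aperiodic ergodic process has an i.i.d.\ factor with any prescribed finite marginal of entropy at most its own. The remote past $\mathcal T=\bigcap_n\sigma(Z_t:t<-n)$ is a zero-entropy factor. Zero-entropy factors are independent of i.i.d.\ factors.

Choose i.i.d.\ factors $W$ of $X$ and $W'$ of $Y$ of full entropy, with marginals that depend only on $h(X)$ and $h(Y)$. Given $(Z_t)_{t<-n}$, the block $Z_{-n:n}$ has conditional entropy $(2n+1)h(X,Y)$. Its two coordinates have conditional entropies at most $(2n+1)h(X)$ and $(2n+1)h(Y)$, so they are conditionally independent. By reverse martingale convergence, $X$ and $Y$ are independent given $\mathcal T$. Hence $W,W',\mathcal T$ are mutually independent. For each $m$ there are therefore measurable maps $f,g$ with
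\begin{equation}\label{eq:sim}
(W,W',X,Y)_{1:m}\overset{d}{=}\bigl(W_{1:m},\,W'_{1:m},\,f(W_{1:m},\omega),\,g(W'_{1:m},\omega)\bigr).
\end{equation}
Here $\omega$ is uniform on $[0,1]$ and independent of $(W,W')$. It encodes $\mathcal T$ and two independent randomizers.

Let $\alpha$ be free for $P$, let $C$ be an independent $\alpha$-clock, and let $P_0$ be the law of $((W,C),(W',C))$. Both $P_0$ and $P^\alpha$ lie in $\mathcal C$, since adjoining a free frequency preserves ergodicity and creates no new root-of-unity eigenvalue. Take a Rokhlin tower for $C$ of height $m$ and residual measure at most $1/m$. By nonatomicity, its base carries a uniform $C$-measurable variable $\omega$ independent of the word that $C$ spells up the column. Fill each column using $f$ in the first coordinate and $g$ in the second.

These are separate codings of $(W,C)$ and $(W',C)$. By \eqref{eq:sim}, as $m\to\infty$ the coded pairs converge in law to $((W,C,X),(W',C,Y))$. This limit is isomorphic to $P^\alpha$ and has the same marginal entropies as $P_0$. Lemma~\ref{lem:gh} and part (a) give
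\[
J(P_0)=J(P^\alpha)=J(P).
\]
The law $P_0$ depends only on $(h(X),h(Y),\alpha)$, and any two laws have a common free $\alpha$. This proves part (b).

\section{Conclusion and Discussion}\label{sec:end}

The spectral condition of \cite{YZ} describes a class of processes on which independence is learnable. Theorem~\ref{thm:main} identifies exactly which dependence coefficients are learnable there. The criterion has a direct reading: dependence that lasts through the whole record must count in full, however small the probability of the regime that produced it. Maximal correlation discounts such dependence, and hypercontractivity does not.

For these targets, the theorem also answers the question about higher Host--Kra--Ziegler factors. Every such factor of a law in $\mathcal C_0$ is a finite rotation. Learnability on $\mathcal C_0$ nevertheless implies learnability on all of $\KNR$, so the higher factors impose no further constraint on this class.

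Three limitations remain. The constants in our estimator come from compactness, and we claim neither a rate nor an efficient algorithm. The general necessity proof uses infinitely many layers, so a coefficient violating \eqref{eq:df} might still be learnable on finite alphabets, although maximal correlation is not. Finally, we do not know whether every coefficient satisfying \eqref{eq:df} is a function of the hypercontractivity ribbon.

\appendix

\section{Proof details for Sections 2 and 3}

\begin{lemma}\label{lem:ext}
The supremum defining $D(X;Y)$ may be restricted to functions measurable with respect to fixed generating algebras. Property (D1) holds for general Markov kernels. For countably many independent pairs, $D((X_i)_i;(Y_i)_i)=\sup_iD(X_i;Y_i)$.
\end{lemma}

\begin{proof}
Every finite-valued function is a limit in probability of functions from a generating algebra, so (D3) gives the first claim. A kernel into a finite set is a uniform limit of kernels that depend on a finite-valued function of the input, so (D1) and (D3) give the second. For the third, apply the first claim to the algebras generated by finite-dimensional rectangles, and use (D1) and (D2).
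\end{proof}

\begin{lemma}\label{lem:split}
If (F1) holds for random laws with constant marginals, it holds in general. The de Finetti identity is equivalent to (F1) and (F2) together.
\end{lemma}

\begin{proof}
Given a law $\mu$ on $A$, divide $(0,1]$ into consecutive intervals of lengths $\mu(a)$. Consider the kernel that sends $a$ to $\lceil ks\rceil$, with $s$ uniform on the interval of $a$. It maps $\mu$ to the uniform law on $[k]$, and the input can be recovered with error probability at most $|A|/k$.

The marginal $\Pi^A$ is a function of $U$. Apply the corresponding kernel independently to each $U_i$, and do the same for $V$. The new sequence is directed by a random law $\Pi_k$ with uniform marginals. By data processing and the assumed case of (F1), $D(\Pi_k)\le D(U;V)$ almost surely for all $k$. The recovery maps send $\Pi_k$ to laws converging to $\Pi$. Now (D1) and (D3) give (F1).

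The identity contains the constant-marginal case of (F1). It also gives (F2), since $(U_1,V_1)\sim\E\Pi$. Conversely, (F1) is one half of \eqref{eq:df}. The other half follows from (F2) and (D2), applied to $\Pi^{\otimes m}$ for each $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Suppose $\Pi$ has independent marginals and satisfies \eqref{eq:hc} almost surely. Independence and Jensen's inequality give
\[
\E\,\Pi(f^ag^b)\le\E[(\Pi^Af)^a]\,\E[(\Pi^Bg)^b]\le(\E\Pi^Af)^a(\E\Pi^Bg)^b.
\]
This is (F2) for $D_{a,b}$. Next suppose $(U,V)$ satisfies \eqref{eq:hc}. Apply it to $\prod_{i\le m}(f(U_i)/\Pi^Af)$ and $\prod_{i\le m}(g(V_i)/\Pi^Bg)$, which are mean-one functions of $U$ and of $V$. We obtain
\[
\E\Bigl[\Bigl(\frac{\Pi(f^ag^b)}{(\Pi^Af)^a(\Pi^Bg)^b}\Bigr)^m\Bigr]\le1\qquad\text{for every }m.
\]
The ratio is therefore at most one almost surely. Taking countably many $f,g$ gives (F1). Both properties pass to $\theta$, because $\theta\le r$ exactly when $D_{a,a}=0$ for $a=1/(1+r)$.

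(b) Let $\Pi$ be the law of one shared fair bit with probability $w$, and the law of two independent fair bits otherwise. The exchangeable law is $F=wF_=+(1-w)F_\perp$, where the two coin sequences are identical under $F_=$ and independent under $F_\perp$. Covariances are affine in the joint law when the marginals are fixed. Hence $\rho(F)=w$, whereas $\esssup\rho(\Pi)=1$, and the identity fails. The same affinity, with (D2), shows that the regenerating laws $F_M$ of Section~\ref{sec:nec} have $\rho\le w$.

For the binary statement we use the rare markers of \cite{YZ}. Let $\mathcal W$ be the set of jointly weakly mixing binary laws with $\rho\le w$. Weak mixing is a $G_\delta$ condition and $\rho\le w$ is closed, so $\mathcal W$ is completely metrizable. Suppose $\E_P\varphi_n\to0$ on $\mathcal W$. By Baire's theorem, there are $P_0\in\mathcal W$, a weak neighborhood $\mathcal G$ of $P_0$, and $n_0$, such that $\E_P\varphi_n\le w/2$ on $\mathcal G\cap\mathcal W$ for all $n\ge n_0$.

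Given a binary pair law $G$, pass each coordinate through a sliding majority of length $2k+1$. Insert the resulting bits into an independent sample of $P_0$, at positions marked independently with probability $p$ in each coordinate. Call the output law $\Phi_k(G)$. The map $\Phi_k$ is affine and weakly continuous. Fix $p>0$ so small that $\Phi_k(G)\in\mathcal G$ for all $k$ and $G$.

We have $\Phi_k(F_M)\in\mathcal W$. Letting $M\to\infty$ gives $\E_{\Phi_k(F_=)}\varphi_n\le1/2$ for all $n\ge n_0$. As $k\to\infty$, the weakly mixing laws $\Phi_k(F_=)$ converge to the law in which every marked position carries one common fair bit. Each coordinate reveals that bit through its frequency of ones, so the limit has $\rho=1$. By lower semicontinuity, $\rho(\Phi_k(F_=))\ge1-w$ for large $k$. The test is inconsistent at this law.
\end{proof}

\section{Proof details for Section 4}\label{app:pos}

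The next lemma is a dense-subset relative of the subsequence principle \cite{Aldous}. Its proof is an energy increment of the kind used in weak regularity \cite{FK}.

\begin{lemma}\label{lem:dense}
For a finite set $\Gamma$ and $m\ge1$ there is $K_m$ with the following property. For any $\Gamma$-valued random variables $\zeta_1,\dots,\zeta_N$, there are a deterministic $S\subseteq[N]$ with $|S|\ge N/K_m$ and times $t_1,\dots,t_m\in S$, not necessarily distinct, such that the law of $(\zeta_{t_i})_{i\le m}$ is within $1/m$ of $\E\Pi_S^{\otimes m}$ in total variation. Here $\Pi_S$ is the empirical law of $(\zeta_t)_{t\in S}$.
\end{lemma}

\begin{proof}
Fix $c>0$, and choose a nonempty $S$ maximizing $\E|\Pi_S|^2+c\log(|S|/N)$. Comparison with $[N]$ gives $|S|\ge e^{-1/c}N$. Split $S$ into nonempty parts $S',S''$ of proportions $p,1-p$. Averaging the two maximality inequalities with these weights gives
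\[
p(1-p)\,\E|\Pi_{S'}-\Pi_{S''}|^2\le c\bigl(-p\log p-(1-p)\log(1-p)\bigr)\le c.
\]
Since $p(\Pi_{S'}-\Pi_S)=p(1-p)(\Pi_{S'}-\Pi_{S''})$, every deterministic $S'\subseteq S$ and every $z\in\Gamma$ satisfy
\begin{equation}\label{eq:cut}
\E\Bigl|\frac1{|S|}\sum_{t\in S'}\bigl(\mathbf 1\{\zeta_t=z\}-\Pi_S(z)\bigr)\Bigr|\le\sqrt c.
\end{equation}
Let $\tilde\zeta$ be an independent copy of $\zeta$, with empirical law $\tilde\Pi_S$. Let $G$ be the fraction of $t\in S$ with $\zeta_t=\tilde\zeta_t$. Condition on $\tilde\zeta$, apply \eqref{eq:cut} to $S'=\{t\in S:\tilde\zeta_t=z\}$, and sum over $z$. This gives $\E|G-\langle\Pi_S,\tilde\Pi_S\rangle|\le|\Gamma|\sqrt c$.

Draw $\mathbf t$ uniformly from $S^m$, and let $R_{\mathbf t}$ be the law of $(\zeta_{t_i})_{i\le m}$. Its average over $\mathbf t$ is $\E\Pi_S^{\otimes m}$, and
\[
\E_{\mathbf t}|R_{\mathbf t}-\E\Pi_S^{\otimes m}|^2=\E G^m-\E\langle\Pi_S,\tilde\Pi_S\rangle^m\le m|\Gamma|\sqrt c.
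\]
For $c$ small in terms of $m$ and $|\Gamma|$, some $\mathbf t$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sel}]
Suppose no $K$ works. For each $m$, apply Lemma~\ref{lem:dense} to a counterexample for $K_m$, with $\zeta_t=(\xi_t,\eta_t)$. The resulting random laws $\Pi_m$ have $\E\Delta(\Pi_m)>\gamma$. Along a subsequence they converge in law to some $\Pi$, with $\E\Delta(\Pi)\ge\gamma$. For fixed $l$, the first $l$ selected pairs have $D\le r$, and their laws converge to $\E\Pi^{\otimes l}$. By (D3), the sequence directed by $\Pi$ has $D(U;V)\le r$. Then (F1) gives $\Delta(\Pi)=0$ almost surely, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Take counterexamples with $\delta\to0$, and a limit in law $\Pi$. It has $D(\Pi)\le r$ almost surely and $\Delta(\E\Pi)\ge\varepsilon$. All covariances of bounded Lipschitz functions of $\Pi^A$ with those of $\Pi^B$ vanish, so these marginals are independent. This contradicts (F2).
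\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Suppose $\mathbb P(E\cap F)\ge cp$ along examples with $p\to0$, for some $c>0$. Take infinitely many independent copies of an example. Let $G$ be the first copy in which $E$ occurs, and $G'$ the first in which $F$ occurs. Then $D(G;G')\le r$, all atoms of $G$ and $G'$ have mass at most $p$, and
\[
w:=\mathbb P(G=G')\ge\mathbb P(E\cap F)/\mathbb P(E\cup F)\ge c/2.
\]
Let $\chi:\mathbb N\to\{0,1\}^m$ have independent uniform values. For fixed $\chi$, the law $R_\chi$ of $(\chi(G),\chi(G'))$ has $D\le r$. Its average over $\chi$ is the mixture, with weights $w$ and $1-w$, of two identical and two independent uniform words. Each entry of $R_\chi$ has variance at most $4p$, since two independent copies of $\{G,G'\}$ intersect with probability at most $4p$.

Pass to a subsequence along which $w$ converges. By (D3), the limiting mixture has $D\le r$ for every $m$. By (F1), one shared fair bit has $D\le r$. Shared bits simulate every law with dyadic probabilities, so (D1)--(D3) give $\sup D\le r$. This contradicts the choice of $r$.
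\end{proof}

\section{Proof details for Section 5}\label{app:neg}

\begin{lemma}\label{lem:disc}
If (F2) fails, it fails for a random law $\pi(c)$ of the form used in Section~\ref{sec:nec}.
\end{lemma}

\begin{proof}
Let $D(\Pi)\le r<D(\E\Pi)$ almost surely. By (D3), the strict inequality survives small changes of $\E\Pi$. Round $\Pi^A$ and $\Pi^B$ to fine finite nets, and apply to each coordinate the kernel of a maximal coupling between its marginal and the rounded marginal. The new random law still has $D\le r$ and is uniformly close to $\Pi$. Its marginals are independent and take finitely many values.

Choose large distinct primes $p_1,p_2,p_3$. Approximate the laws of the two marginals by uniform laws on lists $(\mu_i)_{i\in\mathbb Z/p_1}$ and $(\nu_j)_{j\in\mathbb Z/p_2}$ drawn from their supports, with repetitions allowed. Approximate the conditional distribution of the random law, given marginals $(\mu_i,\nu_j)$, by the uniform law on a list $(\pi(i,j,k))_{k\in\mathbb Z/p_3}$ from its support. Each $\pi(i,j,k)$ has these marginals and $D\le r$. The Chinese remainder theorem identifies $(i,j,k)$ with $c\in\mathbb Z/p$.
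\end{proof}

The following is a standard case of the relative generator theorem. We include the short argument.

\begin{lemma}\label{lem:gen}
Let $(X,U)$ be finite-valued and ergodic, with $X$ aperiodic and $h(X,U)=h(X)$. For $\delta>0$ there is a binary function $g(X,U)$ with $\E g<\delta$ such that $X$ and $(g\circ T^t)_t$ determine $U$.
\end{lemma}

\begin{proof}
Choose disjoint events $G_i\in\sigma(X)$ with probabilities $p_i>0$ and $\sum_ip_i<\delta$. Fix $i$. Rank the possible words $U_{0:m-1}$ by decreasing conditional probability given $X_{0:m-1}$. The expected binary logarithm of the rank is at most $H(U_{0:m-1}\mid X_{0:m-1})=o(m)$.

For large $m$, the following therefore hold on an $X$-event of probability greater than $1-2^{-i}$. The orbit visits $G_i$ at least $p_im/2$ times in $m$ steps, and the rank exceeds $2^{\lfloor p_im/2\rfloor}$ with conditional probability at most $2^{-i}$ given $X$. The strong Rokhlin lemma (see \cite[Section 2.3]{GH}) gives an $X$-measurable tower of height $m$, with base inside this event and residual measure at most $2^{1-i}$. In each column, let the values of $g$ at the visits to $G_i$ spell the rank whenever it fits.

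Do this for every $i$, and put $g=0$ elsewhere. The $i$th code recovers $U_0$ with error probability at most $3\cdot2^{-i}$. Since $i$ is arbitrary, $U_0$ is determined almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gh}]
For binary functions $b(X)$ and $b'(Y)$, let $P_{b,b'}$ be the law of the pair with coordinates $(X_t,b(T^tX))$ and $(Y_t,b'(T^tY))$. It is isomorphic to $P$. It depends weakly continuously on $(b,b')$, which ranges over a complete space under the $L^1$ metric.

Fix $\varepsilon>0$. By Baire's theorem, there are $n_0$, $\delta>0$ and $(b_0,b_0')$ such that
\begin{equation}\label{eq:baire}
P_{b,b'}\bigl(|\hat J_n-J(P)|>\varepsilon\bigr)\le\tfrac12
\quad\text{whenever }n\ge n_0,\ \|b-b_0\|_1<\delta,\ \|b'-b_0'\|_1<\delta.
\end{equation}
By density, we may take $b_0,b_0'$ to depend on finite windows. Choose $g(X,U)$ and $g'(Y,V)$ from Lemma~\ref{lem:gen}. Let $Q'$ be the law under $Q$ of the pair with coordinates $(X_t,(b_0\oplus g)\circ T^t)$ and $(Y_t,(b_0'\oplus g')\circ T^t)$, where $\oplus$ is addition modulo two.

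Approximate $g,g'$ by finite-window functions with means below $\delta$, and then substitute $U^k,V^k$ for $U,V$. By (1), this exhibits $Q'$ as a weak limit of laws covered by \eqref{eq:baire}. The same bound therefore holds for $Q'$.

By (2), almost every component of $Q$ has the same two marginals as $Q$. On these marginals the codings defining $Q'$ are invertible. By (3), $Q'$ is then a mixture of laws isomorphic to $P^+$, so $\hat J_n\to J(P^+)$ in $Q'$-probability. Hence $|J(P^+)-J(P)|\le\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\end{document}
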